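\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\cconv}{\overline{\mathrm{conv}}}
\newcommand{\cstar}{\mathrm{C}^*\text{-}\mathrm{conv}}
\newcommand{\id}{\mathrm{id}}
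\newcommand{\re}{\operatorname{Re}}
\newcommand{\vnt}{\mathbin{\overline{\otimes}}}

\begin{document}

\title[Convex Hulls of Unitary Orbits and $\cO_\infty$]{Closed Convex Hulls of Unitary Orbits and Absorption of $\cO_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the unital, properly infinite C$^*$-algebras in which the closed convex hull of the unitary orbit of every operator, normal or not, is described by linear operator inequalities. The only obstruction is a weakened form of a trace, which we call an asymptotic trace. A unital, separable, exact C$^*$-algebra $\fA$ has no asymptotic trace if and only if $\fA\otimes\Z\cong\fA\otimes\cO_\infty$. Hence convex hulls of unitary orbits of single operators detect $\cO_\infty$-absorption up to $\Z$-stabilization, without nuclearity or simplicity. A $\sigma$-finite type III von Neumann algebra has no asymptotic trace if and only if it has approximately central isometries with orthogonal ranges, if and only if its norm closed C$^*$-convex hulls are weak$^*$ closed. In that case the norm and weak$^*$ closed convex hulls of every unitary orbit agree. Injective type III factors satisfy these conditions, while full factors and some McDuff factors do not.
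\end{abstract}

\maketitle

\section{Introduction}

Which operators can be obtained by averaging unitary conjugates of a given operator $T$? When $T$ is self-adjoint, the closed convex hull $\cconv(\U(T))$ of its unitary orbit is well understood. It is described by majorization for matrices \cite{A1989} and in von Neumann algebras \cite{HN1991}. Skoufranis \cite{S2015} treated C$^*$-algebras of real rank zero whose projections are compared by a trace, as well as simple, purely infinite C$^*$-algebras. Ng, Robert, and Skoufranis \cite{NRS2018} then gave a description by lower semicontinuous traces that is valid in every C$^*$-algebra. Normal operators have been handled in several classes of algebras (see \cite{S2015, NS2017, HL2018}). For arbitrary operators, there are general separation criteria due to Pichot and S\'eguin \cite{PS2024}, which involve the orbit itself.

The problem should be easiest when there are no traces. If $\fA$ is unital, simple, and purely infinite and $T$ is self-adjoint, then by \cite[Theorem 6.1]{S2015} the hull consists of all self-adjoint operators with spectrum in $\conv(\sigma(T))$. This set is C$^*$-convex: it is closed under combinations $\sum_i C_i^*X_iC_i$ with $\sum_i C_i^*C_i=I$. Closed C$^*$-convex sets are cut out by linear operator inequalities, which are the natural replacement for spectral bounds when $T$ is not normal. One may therefore hope that, in the absence of traces, $\cconv(\U(T))$ is C$^*$-convex for every $T$.

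We determine exactly when this is so. The answer is governed by a different familiar property, namely absorption of the Cuntz algebra $\cO_\infty$. If $\fA$ is unital, separable, exact, and properly infinite, and $\Z$ is the Jiang--Su algebra, we prove
\[
\cconv(\U(T))\text{ is C$^*$-convex for all }T\in\fA
\quad\Longleftrightarrow\quad
\fA\otimes\Z\cong\fA\otimes\cO_\infty .
\]
Both sides can fail when $\fA$ is simple, purely infinite, and $\Z$-stable. The remainder of the paper is organized as follows.

Section \ref{sec:prelim} fixes notation and recalls the description of closed C$^*$-convex hulls by operator inequalities. We use these inequalities as our notion of majorization.

Section \ref{sec:asymptotic} introduces the obstruction. An \emph{asymptotic trace} is an inequality
\[
\omega(C^*C)\le\rho(CC^*)+\sum_{U\in\F}\rho(|UC-CU|^2)\qquad(C\in\fA),
\]
where $\omega$ is a state, $\rho$ is a positive functional, and $\F$ is a finite set of unitaries. Theorem \ref{thm:alternative} is an alternative in the style of Tarski: either such an inequality holds, or the identity map of $\fA$ is approximately paradoxical. The model for this is Haagerup's characterization of C$^*$-algebras without tracial states \cite{H2014}.

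Section \ref{sec:hulls} contains the main result on convex hulls (Theorem \ref{thm:hulls}). A unital, properly infinite C$^*$-algebra has no asymptotic trace if and only if majorization describes the hull of every operator, in which case it also describes the hull of every tuple. Neither separability nor exactness is assumed. The passage from tuples to single operators adapts a construction of Scherer \cite{Sc2026} and Harris \cite{Ha2026}.

Section \ref{sec:absorption} shows that a unital, separable, exact $\fA$ has no asymptotic trace if and only if $\fA\otimes\Z\cong\fA\otimes\cO_\infty$ (Theorem \ref{thm:absorption}). For separable nuclear algebras, results of Kirchberg and R{\o}rdam \cite{KR2002, R2004} say that a $\Z$-stable algebra absorbs $\cO_\infty$ precisely when it is traceless. Our theorem identifies what must replace traces for exact algebras. The criterion that we know of beyond the nuclear case asks that the central sequence algebra be purely infinite (see \cite{PTV2025}), whereas ours involves only two functionals on $\fA$. The proof uses random matrices in the manner of Haagerup and Thorbj{\o}rnsen \cite{HT1999, HT2005}.

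Section \ref{sec:typeIII} concerns $\sigma$-finite type III von Neumann algebras, where both exactness and the factor $\Z$ can be removed (Theorem \ref{thm:typeIII}). Hiai and Nakamura showed that the norm and weak$^*$ closed hulls of a self-adjoint operator agree, and the question for arbitrary operators goes back to \cite[p.~36]{HN1991} (see \cite[Section 3]{PS2024}). We answer it affirmatively for every such algebra without an asymptotic trace. We also show that the analogous question for C$^*$-convex hulls has a negative answer in all the other such algebras. We do not decide the original question when an asymptotic trace exists.

Section \ref{sec:examples} gives examples. Injective type III factors with separable predual have no asymptotic trace, and neither do their tensor products with $\sigma$-finite von Neumann algebras. Full type III factors have one, even after tensoring with the hyperfinite II$_1$ factor.

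\section{Preliminaries}
\label{sec:prelim}

Throughout, $\fA$ is a unital C$^*$-algebra with unit $I$, representations are unital, and $\otimes$ is the minimal tensor product. We call $\fA$ \emph{properly infinite} if it contains two isometries with orthogonal ranges. We abbreviate `unital completely positive' to `ucp', and write $|X|^2=X^*X$. Maps are applied to tuples $T=(T_1,\ldots,T_d)\in\fA^d$ coordinatewise, and we set $T_0=I$ for every tuple. The \emph{unitary orbit} of $T$ is $\U(T)=\{U^*TU \mid U\in\fA\text{ unitary}\}$. A bar denotes norm closure unless it is marked $w^*$.

\begin{defn}
A map $\Psi:\fA\to\fA$ is \emph{inner} with \emph{coefficients} $C_1,\ldots,C_n\in\fA$ if $\Psi(X)=\sum_i C_i^*XC_i$ for all $X$. It is \emph{mixed unitary} if it is a convex combination of inner automorphisms. A set $\K\subseteq\fA^d$ is \emph{C$^*$-convex} if $\sum_i C_i^*X_iC_i\in\K$ whenever $X_1,\ldots,X_n\in\K$ and $\sum_i C_i^*C_i=I$. We write
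\[
\cstar(T)=\{\Psi(T)\mid \Psi\text{ unital and inner}\}.
\]
\end{defn}

This is the smallest C$^*$-convex set containing $T$, and its closures are again C$^*$-convex. It contains $\conv(\U(T))$.

\begin{defn}
For $S,T\in\fA^d$, we say that $T$ \emph{majorizes} $S$, written $S\prec T$, if
\[
B_0+\re\sum_{j=1}^d\pi(T_j)B_j\ge0\quad\Longrightarrow\quad B_0+\re\sum_{j=1}^d\pi(S_j)B_j\ge0
\]
for every representation $\pi$ of $\fA$ and all $B_0,\ldots,B_d\in\pi(\fA)'$ with $B_0=B_0^*$. In a von Neumann algebra, we write $S\prec_n T$ if this holds for every normal representation.
\end{defn}

For a normal state $\varphi$ on a von Neumann algebra, let $\|X\|_\varphi=\varphi(X^*X)^{1/2}$. These seminorms define the $\sigma$-strong topology. A convex set has the same $\sigma$-strong and weak$^*$ closures. If $\varphi$ is faithful, then $\|\cdot\|_\varphi$ alone defines the $\sigma$-strong topology on bounded sets.

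\begin{lem}
\label{lem:cutoff}
Let $\fM$ be a von Neumann algebra and suppose $0$ is in the $\sigma$-strong closure of $\mathcal X\subseteq\fM^m$. Then there are a net $(X_\alpha)$ in $\mathcal X$ and projections $E_\alpha\in\fM$ such that $X_\alpha\to0$ and $E_\alpha\to I$ $\sigma$-strongly, and $\|X_{\alpha,j}E_\alpha\|\to0$ for all $j$.
\end{lem}
\begin{proof}
Given $\eta>0$ and finitely many normal states, choose $X\in\mathcal X$ so that $Y=\sum_j|X_j|^2$ satisfies $\varphi(Y)\le\eta^4$ for each of these states $\varphi$. The projection $E=1_{[0,\eta^2]}(Y)$ satisfies $\varphi(I-E)\le\eta^2$ and $\|X_jE\|\le\eta$.
\end{proof}

The next result is a version of the separation theorems of Effros and Winkler \cite{EW1997} and Magajna \cite{M2000}. We prove it in the form we need.

\begin{prop}
\label{prop:separation}
For $T\in\fA^d$, we have $\overline{\cstar}(T)=\{S\mid S\prec T\}$. If $\fA$ is a von Neumann algebra, then also $\overline{\cstar}^{\,w^*}(T)=\{S\mid S\prec_n T\}$.
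\end{prop}
\begin{proof}
The inclusions $\subseteq$ hold because each $B_j$ commutes with the coefficients of an inner map. For the reverse inclusions, let $\K$ be the convex cone of all $(\Psi(I),\Psi(T))$ with $\Psi$ inner. Suppose $(I,S)$ is not in its norm (respectively weak$^*$) closure. Then there are bounded (respectively normal) functionals $\psi_0,\ldots,\psi_d$, with $\psi_0$ hermitian, such that
\[
\re\sum_{j=0}^d\psi_j(C^*T_jC)\ge0\ \text{ for all }C\in\fA
\qquad\text{and}\qquad
\re\sum_{j=0}^d\psi_j(S_j)<0 .
\]
Write each $\psi_j$ as a linear combination of positive (respectively normal positive) functionals, and let $(\pi,\xi)$ be the GNS representation of the sum of all these. Then $\psi_j=\langle\pi(\cdot)B_j\xi,\xi\rangle$ with $B_j\in\pi(\fA)'$ and $B_0=B_0^*$. Since $\xi$ is cyclic, $B_0+\re\sum_{j\ge1}\pi(T_j)B_j\ge0$. The corresponding inequality for $S$ fails at $\xi$.

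So if $S\prec T$, there are inner maps $\Psi_n$ with $\Psi_n(I)\to I$ and $\Psi_n(T)\to S$ in norm. Conjugating by $\Psi_n(I)^{-1/2}$ makes them unital. If $S\prec_n T$, Lemma \ref{lem:cutoff} gives inner maps $\Psi_\alpha$ and projections $E_\alpha\to I$ with $\|(\Psi_\alpha(T_j)-S_j)E_\alpha\|\to0$ for $0\le j\le d$. Let $G_\alpha=(E_\alpha\Psi_\alpha(I)E_\alpha)^{-1/2}$, computed in the corner determined by $E_\alpha$. The maps
\[
X\mapsto G_\alpha\Psi_\alpha(X)G_\alpha+(I-E_\alpha)X(I-E_\alpha)
\]
are unital and inner, and their values at $T$ converge weak$^*$ to $S$.
\end{proof}

\section{Asymptotic Traces}
\label{sec:asymptotic}

\begin{defn}
An \emph{asymptotic trace} on $\fA$ consists of a state $\omega$, a positive linear functional $\rho$, and a finite set $\F$ of unitaries such that
\begin{equation}
\label{eq:asymptotic}
\omega(C^*C)\le\rho(CC^*)+\sum_{U\in\F}\rho(|UC-CU|^2)\qquad\text{for all }C\in\fA .
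\end{equation}
\end{defn}

A tracial state $\tau$ gives the asymptotic trace $(\tau,\tau,\emptyset)$. In general, \eqref{eq:asymptotic} compares $C^*C$ with $CC^*$ only when $C$ is nearly central.

\begin{defn}
For $\delta>0$, let $\cP_\delta(\fA)$ be the convex set of inner maps admitting coefficients with
\[
\sum_i C_i^*C_i\le I\qquad\text{and}\qquad\sum_i C_iC_i^*\le\delta I .
\]
\end{defn}

If $\Psi$ is inner with coefficients $C_i$, $\Psi(I)\le I$, and $U$ is a unitary, then
\begin{equation}
\label{eq:commutator}
\sum_i|UC_i-C_iU|^2=\Psi(I)+U^*\Psi(I)U-2\re(U^*\Psi(U))\le2\|\Psi(U)-U\|\,I .
\end{equation}

\begin{thm}
\label{thm:alternative}
For a unital C$^*$-algebra $\fA$, exactly one of the following holds.
\begin{enumerate}
\item $\fA$ has an asymptotic trace.
\item For every $\delta>0$, the identity map is in the point-norm closure of $\cP_\delta(\fA)$.
\end{enumerate}
In the second case, the approximating maps can be chosen unital.
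\end{thm}
\begin{proof}
If $(\omega,\rho,\F)$ is an asymptotic trace and $\Psi\in\cP_\delta(\fA)$, summing \eqref{eq:asymptotic} over the coefficients and using \eqref{eq:commutator} gives
\[
\omega(\Psi(I))\le\rho(I)\Big(\delta+2\sum_{U\in\F}\|\Psi(U)-U\|\Big).
\]
Thus (1) and (2) exclude each other.

Suppose there is no asymptotic trace, and fix $\delta>0$ and a finite set $\F$ of unitaries. Let $\K$ be the convex cone of self-adjoint triples $(X,Y,Z)$ for which some finite family $(C_i)$ satisfies
\[
X\le\sum_iC_i^*C_i,\qquad Y\ge\sum_iC_iC_i^*,\qquad Z\ge\sum_i\sum_{U\in\F}|UC_i-C_iU|^2 .
\]
If $(I,0,0)\notin\overline\K$, there are hermitian functionals with $\omega(I)=1$ and $\omega(X)\le\rho_1(Y)+\rho_2(Z)$ on $\K$. Taking the zero family shows that $\omega,\rho_1,\rho_2$ are positive. Then $(\omega,\rho_1+\rho_2,\F)$ is an asymptotic trace, contrary to assumption. Hence $(I,0,0)\in\overline\K$. After rescaling, we obtain a column $C=(C_i)$ with
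\[
C^*C\ge I,\qquad\sum_iC_iC_i^*\le\delta I,\qquad\sum_i|UC_i-C_iU|^2\le\delta^2I\quad(U\in\F).
\]
The entries of the column $W=C|C|^{-1}$ are the coefficients of a unital map $\Psi\in\cP_\delta(\fA)$.

Fix $U\in\F$, and put $C'=(UC_iU^*)$, $W'=C'|C'|^{-1}=(UW_iU^*)$, and $D=C'-C$. Then $\|D\|\le\delta$. The element $X=W^*W'$ equals $\Psi(U)U^*$ and satisfies
\[
X|C'|=|C|+W^*D\qquad\text{and}\qquad|C|X=|C'|-D^*W' .
\]
Adding these gives $|C|(X-I)+(X-I)|C'|=W^*D-D^*W'$, so
\[
X-I=\int_0^\infty e^{-t|C|}(W^*D-D^*W')e^{-t|C'|}\,dt .
\]
As $|C|,|C'|\ge I$, we get $\|\Psi(U)-U\|=\|X-I\|\le\delta$. Since the unitaries span $\fA$ and $\cP_\delta(\fA)$ decreases as $\delta$ decreases, (2) follows.
\end{proof}

\begin{defn}
We say $\fA$ has \emph{approximately central isometries} if, for every finite set $\F\subseteq\fA$ and $\epsilon>0$, there are isometries $V_1,V_2\in\fA$ with $V_1^*V_2=0$ and $\|V_iX-XV_i\|<\epsilon$ for all $X\in\F$ and $i=1,2$.
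\end{defn}

\begin{lem}
\label{lem:permanence}
\begin{enumerate}
\item If $\fA$ has approximately central isometries, then it has no asymptotic trace.
\item If $\fA$ has an asymptotic trace and $\fB$ is a unital C$^*$-algebra with a tracial state $\tau$, then $\fA\otimes\fB$ has an asymptotic trace.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), the $2^n$ words $V_w$ of length $n$ in $V_1,V_2$ are isometries with orthogonal ranges. The map $2^{-n}\sum_wV_w^*(\cdot)V_w$ lies in $\cP_{2^{-n}}(\fA)$ and is close to the identity on $\F$ when $\epsilon$ is small.

For (2), we check \eqref{eq:asymptotic} for $(\omega\otimes\tau,\rho\otimes\tau,\F\otimes I)$. By continuity it suffices to consider finite sums $\sum_kC_k\otimes B_k$, and we may assume $\tau(B_k^*B_l)=0$ for $k\ne l$. As $\tau(B_lB_k^*)=\tau(B_k^*B_l)$, the inequality is the sum of the inequalities for the $C_k$ with weights $\tau(B_k^*B_k)$.
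\end{proof}

\section{Convex Hulls of Unitary Orbits}
\label{sec:hulls}

This section is devoted to the following result.

\begin{thm}
\label{thm:hulls}
Let $\fA$ be a unital, properly infinite C$^*$-algebra. Fix isometries $V_1,V_2\in\fA$ with orthogonal ranges and let $Q=I-V_1V_1^*-V_2V_2^*$. The following are equivalent.
\begin{enumerate}
\item $\cconv(\U(T))=\{S\in\fA^d\mid S\prec T\}$ for every $d$ and every $T\in\fA^d$.
\item $\cconv(\U(T))$ is C$^*$-convex for every $T\in\fA$.
\item $V_1TV_1^*+V_2TV_2^*+QTQ\in\cconv(\U(T))$ for every $T\in\fA$.
\item $\fA$ has no asymptotic trace.
\end{enumerate}
\end{thm}

The proof has two halves. For (3)$\Rightarrow$(4), we encode finitely many unitaries in one rigid operator, and show that averaging this operator onto many copies of itself produces maps in $\cP_\delta(\fA)$ close to the identity. For (4)$\Rightarrow$(1), we merge the coefficients of a map in $\cP_\delta(\fA)$ into a single operator using random phases.

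The first lemma is a variant of the hyperrigid three-dimensional operator systems of \cite{Sc2026, Ha2026}.

\begin{lem}
\label{lem:rigid}
Let $\fA$ be properly infinite and let $\F\subseteq\fA$ be a finite set of unitaries containing $I$. There are $T\in\fA$ and an isometry $R\in\fA$ with the following properties.
\begin{enumerate}
\item If $\fB\supseteq\fA$ is a C$^*$-algebra with the same unit and $\Phi:\fA\to\fB$ is ucp with $\Phi(T)=T$, then $R^*\Phi(RUR^*)R=U$ for all $U\in\F$.
\item For every $\epsilon>0$ there is $\eta>0$ such that every ucp map $\Phi:\fA\to\fA$ with $\|\Phi(T)-T\|<\eta$ satisfies $\|R^*\Phi(RUR^*)R-U\|<\epsilon$ for all $U\in\F$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\F=\{U_1,\ldots,U_m\}$ with $U_1=I$. Choose isometries $R_+,R_-,R_1,\ldots,R_m$ with pairwise orthogonal ranges and distinct numbers $\lambda_1,\ldots,\lambda_m\in(-1,1)$. Consider the isometries $Y_+=m^{-1/2}\sum_aR_a$ and $Y_-=m^{-1/2}\sum_aR_aU_a$, and set
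\[
H=R_+R_+^*-R_-R_-^*+\sum_a\lambda_aR_aR_a^*,\qquad K=2\re(Y_+R_+^*+Y_-R_-^*).
\]
Note that $KR_\pm=Y_\pm$. Let $T=H+iK$ and $R=R_+$.

For (1), represent $\fB$ faithfully and write $\Phi=W^*\pi(\cdot)W$ with $W$ an isometry. For $X\in\{H,K\}$ we have $W^*\pi(X)W=X$. Hence, for each vector $\xi$,
\begin{equation}
\label{eq:noleak}
\|\pi(X)W\xi\|\le\|X\xi\|\quad\Longrightarrow\quad\pi(X)W\xi=WX\xi .
\end{equation}
Since $\|H\|=1$ and $HR_\pm=\pm R_\pm$, this gives $\pi(H)WR_\pm=\pm WR_\pm$. The eigenspaces of $\pi(H)$ for $\pm1$ are the ranges of $\pi(R_\pm)$. So $WR_\pm=\pi(R_\pm)L_\pm$ for isometries $L_\pm$.

Now $\pi(K)WR_\pm=\pi(Y_\pm)L_\pm$ and $KR_\pm=Y_\pm$ are isometries, so \eqref{eq:noleak} gives $WY_\pm=\pi(Y_\pm)L_\pm$. Each $H^nY_\pm$ is a scalar multiple of an isometry, since $|H^nY_\pm|^2=\frac1m\sum_a\lambda_a^{2n}I$. Thus \eqref{eq:noleak} and induction give $WH^nY_\pm=\pi(H^nY_\pm)L_\pm$ for all $n$. Using polynomials that separate the $\lambda_a$, we obtain
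\[
WR_a=\pi(R_a)L_+\qquad\text{and}\qquad WR_aU_a=\pi(R_aU_a)L_- .
\]
Therefore $L_+U_a=\pi(U_a)L_-$. The case $a=1$ gives $L_+=L_-$, and so
\[
R^*\Phi(RU_aR^*)R=L_+^*\pi(U_a)L_+=U_a .
\]

If (2) failed, a sequence of counterexamples would define a ucp map into $\ell_\infty(\fA)/c_0(\fA)$ contradicting (1).
\end{proof}

\begin{lem}
\label{lem:copies}
Let $\Phi$ be a unital inner map with coefficients $A_j$, and let $\kappa=\|\sum_jA_jA_j^*\|$. Let $R$ be an isometry and let $W_1,\ldots,W_n$ be isometries with pairwise orthogonal ranges. Then
\[
\Psi(X)=\frac1n\sum_{i=1}^nR^*W_i^*\Phi(RXR^*)W_iR
\]
defines a map in $\cP_{\kappa/n}(\fA)$. If $\Phi$ is mixed unitary, we may take $\kappa=1$.
\end{lem}
\begin{proof}
Clearly $\Psi(I)\le I$. The coefficients $C_{ij}=n^{-1/2}R^*A_jW_iR$ satisfy $\sum_{i,j}C_{ij}C_{ij}^*\le\frac\kappa nI$, because $\sum_iW_iRR^*W_i^*\le I$.
\end{proof}

The next lemma is the heart of the converse.

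\begin{lem}
\label{lem:phases}
Let $\fM$ be a von Neumann algebra and $T\in\fM^d$. Suppose that, for every $\delta>0$, the tuple $(I,T)$ lies in the weak$^*$ closure $\K_\delta$ of
\[
\{(\Psi(I),\Psi(T))\mid\Psi\in\cP_\delta(\fM)\}.
\]
Then for every $S\in\overline{\cstar}^{\,w^*}(T)$ there is a net of contractions $Z_\alpha\in\fM$ such that
\[
Z_\alpha^*\to0\qquad\text{and}\qquad Z_\alpha^*T_jZ_\alpha\to S_j\quad(0\le j\le d)
\]
$\sigma$-strongly. If $\fM$ is $\sigma$-finite, the net can be taken to be a sequence.
\end{lem}
\begin{proof}
Let $\Theta$ be a unital inner map with coefficients $A_l$, and let $\kappa=\|\sum_lA_lA_l^*\|$. If $\Psi\in\cP_{\delta/\kappa}(\fM)$ has coefficients $C_i$, then the coefficients $C_iA_l$ show that $\Theta\circ\Psi\in\cP_\delta(\fM)$. As $\Theta$ is normal, $(I,\Theta(T))\in\K_\delta$. Hence $(I,S)\in\K_\delta$ for every $\delta$. By convexity, there are $\Psi\in\cP_\delta(\fM)$ with $(\Psi(I),\Psi(T))$ arbitrarily $\sigma$-strongly close to $(I,S)$.

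Let $C_i$ be the coefficients of such a $\Psi$. Put $Z=\sum_i\gamma_iC_i$, where the $\gamma_i$ are independent and uniformly distributed on the unit circle. For $X\in\fM$,
\[
Z^*XZ-\Psi(X)=\sum_{i\ne l}\overline{\gamma_i}\gamma_l\,C_i^*XC_l .
\]
The random variables $\overline{\gamma_i}\gamma_l$ with $i\ne l$ are orthonormal. Therefore
\[
\bE\,|Z^*XZ-\Psi(X)|^2=\sum_{i\ne l}C_l^*X^*C_iC_i^*XC_l\le\delta\|X\|^2I,
\qquad \bE\,ZZ^*\le\delta I .
\]
Given finitely many normal states, we apply their sum to these inequalities and select a value of $Z$ that does at least as well as the average. Since $\delta$ is arbitrary, $0$ is in the $\sigma$-strong closure of the set of tuples
\[
(Z^*,\,Z^*T_0Z-S_0,\,\ldots,\,Z^*T_dZ-S_d),\qquad Z\in\fM .
\]
By Lemma \ref{lem:cutoff}, there are $Y_\alpha\in\fM$ and projections $E_\alpha$ such that $Y_\alpha^*\to0$ and $E_\alpha\to I$ $\sigma$-strongly, and $\|E_\alpha(Y_\alpha^*T_jY_\alpha-S_j)E_\alpha\|\to0$. The case $j=0$ gives $\limsup\|Y_\alpha E_\alpha\|\le1$. Thus $Z_\alpha=Y_\alpha E_\alpha/\max(1,\|Y_\alpha E_\alpha\|)$ has the required properties. In the $\sigma$-finite case, the $\sigma$-strong topology is metrizable on bounded sets, so a sequence can be extracted.
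\end{proof}

\begin{lem}
\label{lem:dilation}
Let $\fM$ be a properly infinite von Neumann algebra and $S,T\in\fM^d$. If there are contractions $Z_\alpha\in\fM$ with $Z_\alpha^*T_jZ_\alpha\to S_j$ weak$^*$ for $0\le j\le d$, then $S\in\overline{\U(T)}^{\,w^*}$.
\end{lem}
\begin{proof}
As $\fM$ contains a unital normal copy of $\mathcal B(\ell_2)$, there are isometries $W_n,W_n'$ with $W_nW_n^*+W_n'W_n'^*=I$ and $W_n\to I$ $\sigma$-strongly. Let $Z$ be a contraction and $D=(I-Z^*Z)^{1/2}$. The column with entries $Z$ and $D$ is the first column of a unitary in $\M_2(\fM)$. So there are unitaries $U_n\in\fM$ with $U_nW_n=W_nZ+W_n'D$. For every normal state $\varphi$,
\[
\limsup_n\|U_n-Z\|_\varphi\le\varphi(I-Z^*Z)^{1/2}.
\]
Since $Z_\alpha^*Z_\alpha\to I$ weak$^*$, after refining the net there are unitaries $U_\alpha$ with $U_\alpha-Z_\alpha\to0$ $\sigma$-strongly. Then $U_\alpha^*TU_\alpha\to S$ weak$^*$.
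\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hulls}]
The implication (1)$\Rightarrow$(2) follows from Proposition \ref{prop:separation}, and (2)$\Rightarrow$(3) is immediate.

Assume (3), and write $\theta(X)=V_1XV_1^*+V_2XV_2^*+QXQ$. Fix $n\in\bN$, $\epsilon>0$, and a finite set $\F\ni I$ of unitaries. Let $T$, $R$, and $\eta$ be as in Lemma \ref{lem:rigid}. The set $\cconv(\U(T))$ is closed, convex, and unitarily invariant, so by induction it contains $\theta^n(T)$. Choose a mixed unitary $\Phi$ with $\|\Phi(T)-\theta^n(T)\|<\eta$.

Each word $V_w$ of length $n$ in $V_1,V_2$ satisfies $V_w^*\theta^n(T)V_w=T$. Hence Lemma \ref{lem:rigid}(2) applies to each map $V_w^*\Phi(\cdot)V_w$. Lemma \ref{lem:copies} then gives $\Psi\in\cP_{2^{-n}}(\fA)$ with $\|\Psi(U)-U\|<\epsilon$ for all $U\in\F$. By Theorem \ref{thm:alternative}, (4) holds.

Assume (4), and let $T\in\fA^d$ and $S\in\cstar(T)$. By Theorem \ref{thm:alternative}, Lemma \ref{lem:phases} applies to $T$ in the properly infinite von Neumann algebra $\fA^{**}$. By Lemma \ref{lem:dilation}, $S$ is a weak$^*$ limit of conjugates of $T$ by unitaries of $\fA^{**}$. By the Kaplansky density theorem, these unitaries may be taken in $\fA$. Thus $S$ is in the weak closure of $\U(T)$ in $\fA^d$, and so $S\in\cconv(\U(T))$ by the Hahn--Banach theorem. Hence $\cconv(\U(T))=\overline{\cstar}(T)$, and Proposition \ref{prop:separation} gives (1).
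\end{proof}

\section{Absorption of $\cO_\infty$}
\label{sec:absorption}

We now translate condition (4) of Theorem \ref{thm:hulls} into a structural property. Let $\M_{q^\infty}$ denote the UHF algebra of type $q^\infty$.

\begin{thm}
\label{thm:absorption}
Let $\fA$ be a unital, separable, exact C$^*$-algebra. The following are equivalent.
\begin{enumerate}
\item $\fA$ has no asymptotic trace.
\item $\fA\otimes\M_{q^\infty}$ absorbs $\cO_\infty$ for every integer $q\ge2$.
\item $\fA\otimes\Z\cong\fA\otimes\cO_\infty$.
\end{enumerate}
If $\fA$ is properly infinite, these hold if and only if $\cconv(\U(T))$ is C$^*$-convex for every $T\in\fA$.
\end{thm}

The idea is to replace the phases in Lemma \ref{lem:phases} by free semicircular operators, which upgrades the estimates to norm estimates, and then to replace these operators by matrices. Exactness enters only in the second step, through the following result.

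\begin{thm}[{\cite[Theorem 9.1]{HT2005}}]
\label{thm:HT}
Let $\fA$ be a unital, exact C$^*$-algebra and let $p$ be a noncommutative polynomial in $r$ variables with coefficients in $\fA$. Let $s_1,\ldots,s_r$ be a free semicircular system, and let $X_1^{(N)},\ldots,X_r^{(N)}$ be independent, normalized $N\times N$ GUE matrices. Then almost surely
\[
\big\|p(X_1^{(N)},\ldots,X_r^{(N)})\big\|_{\fA\otimes\M_N(\bC)}\longrightarrow\|p(s_1,\ldots,s_r)\|_{\fA\otimes\mathrm C^*(I,s_1,\ldots,s_r)} .
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:absorption}]
Assume (1). Fix $\delta\in(0,1)$ and a finite set $\F\ni I$ of unitaries. By Theorem \ref{thm:alternative}, there is a unital $\Psi\in\cP_\delta(\fA)$, with coefficients $C_1,\ldots,C_n$, such that $\|\Psi(U)-U\|\le\delta$ for $U\in\F$. Let $\ell_{a,i}$, for $a\in\{1,2\}$ and $1\le i\le n$, be the creation operators of orthonormal vectors on a full Fock space. The operators $s_{a,i}=\ell_{a,i}+\ell_{a,i}^*$ form a free semicircular system. Set
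\[
L_a=\sum_iC_i\otimes\ell_{a,i},\qquad L_a'=\sum_iC_i\otimes\ell_{a,i}^*,\qquad Z_a=L_a+L_a'=\sum_iC_i\otimes s_{a,i}.
\]
Then $L_a^*(X\otimes I)L_b=\delta_{ab}\Psi(X)\otimes I$ for $X\in\fA$, and $\|L_a'\|^2=\|\sum_iC_iC_i^*\|\le\delta$. Hence
\begin{equation}
\label{eq:fock}
\|Z_a^*(U\otimes I)Z_b-\delta_{ab}U\otimes I\|\le4\sqrt\delta\qquad(U\in\F).
\end{equation}
By Theorem \ref{thm:HT}, for some power $N$ of $q$ there are $Z_1,Z_2\in\fA\otimes\M_N(\bC)$ satisfying \eqref{eq:fock} with $5\sqrt\delta$ in place of $4\sqrt\delta$.

Let $\fB=\fA\otimes\M_{q^\infty}$. Repeat this construction with $\delta\to0$ and with $\F$ increasing to a dense set of unitaries of $\fA$, placing the matrix algebras in later and later tensor factors of $\M_{q^\infty}$. We obtain isometries $Z_1,Z_2$ with orthogonal ranges in a norm ultrapower $\fB_\omega$. They commute with $\M_{q^\infty}$ and satisfy $Z_a^*UZ_a=U$ for all unitaries $U\in\fA$. By \eqref{eq:commutator}, they commute with $\fA$. The isometries $Z_2^kZ_1$, for $k\ge0$, generate a unital copy of $\cO_\infty$ in $\fB_\omega\cap\fB'$. For separable $\fB$ this implies $\fB\cong\fB\otimes\cO_\infty$ by \cite[Theorem 7.2.2]{R2002}. This proves (2).

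Assume (2), and let $\Z_{2^\infty,3^\infty}$ be the generalized dimension drop algebra. Then $\fA\otimes\Z_{2^\infty,3^\infty}$ is a separable $C([0,1])$-algebra with fibres $\fA\otimes\M_{q^\infty}$, where $q\in\{2,3,6\}$. A separable $C([0,1])$-algebra whose fibres absorb $\cO_\infty$ absorbs $\cO_\infty$ by \cite[Theorem 4.6]{HRW2007}. The algebra $\Z$ is an inductive limit of copies of $\Z_{2^\infty,3^\infty}$ by \cite[Theorem 3.4]{RW2010}, and absorption passes to sequential inductive limits by \cite[Corollary 3.4]{TW2007}. Since $\Z\otimes\cO_\infty\cong\cO_\infty$ by \cite{JS1999}, we obtain
\[
\fA\otimes\Z\cong\fA\otimes\Z\otimes\cO_\infty\cong\fA\otimes\cO_\infty .
\]

Assume (3). Since $\cO_\infty$ is isomorphic to its infinite tensor power, $\fA\otimes\Z$ has approximately central isometries. As $\Z$ has a tracial state, the two parts of Lemma \ref{lem:permanence} give (1). The final assertion is Theorem \ref{thm:hulls}.
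\end{proof}

\begin{rem}
Let $\mathfrak D$ be the infinite tensor power of the unital C$^*$-algebra generated by a free semicircular sequence. It has a tracial state. If Theorem \ref{thm:HT} is omitted, the same proof shows that any unital, separable $\fA$, exact or not, has no asymptotic trace if and only if $\fA\otimes\mathfrak D$ absorbs $\cO_\infty$. We do not know whether exactness is needed in Theorem \ref{thm:absorption}.
\end{rem}

\section{Type III von Neumann Algebras}
\label{sec:typeIII}

In a von Neumann algebra, the isometries of the previous section can be found without an auxiliary tensor factor. Asymptotic traces are not required to be normal.

\begin{thm}
\label{thm:typeIII}
Let $\fM$ be a $\sigma$-finite von Neumann algebra of type III. The following are equivalent.
\begin{enumerate}
\item $\fM$ has no asymptotic trace.
\item For every $\delta>0$, the identity map is in the point-weak$^*$ closure of $\cP_\delta(\fM)$.
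\item $\fM$ has approximately central isometries.
\item $\cconv^{\,w^*}(\U(T))$ is C$^*$-convex for every $T\in\fM$.
\item $\overline{\cstar}(T)$ is weak$^*$ closed for every $T\in\fM$.
\item For every $d$ and every $T\in\fM^d$,
\begin{align*}
\overline{\{V^*TV\mid V\in\fM,\ V^*V=I\}}&=\cconv(\U(T))\\
&=\cconv^{\,w^*}(\U(T))=\{S\mid S\prec_n T\}.
\end{align*}
\end{enumerate}
\end{thm}

The main task is to turn the strong approximations of Lemma \ref{lem:phases} into norm approximations. We do so by the gluing method of Voiculescu and Arveson \cite{V1976, Ar1977}. In place of the compact operators we use an ideal on which the given sequence converges in norm. This ideal comes from the following form of the noncommutative Egoroff theorem (compare \cite{Sa1967}).

\begin{lem}
\label{lem:egoroff}
Let $\fM$ be $\sigma$-finite. For each $k\in\bN$, let $(X_{k,n})_n$ be a sequence in $\fM$ converging $\sigma$-strongly to $0$. Then there are a positive contraction $H\in\fM$ with trivial kernel and indices $n_1<n_2<\cdots$ such that $\lim_m\|X_{k,n_m}H\|=0$ for every $k$.
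\end{lem}
\begin{proof}
Let $\varphi$ be a faithful normal state. Choose the $n_m$ so that $Y_m=4^m\sum_{k\le m}|X_{k,n_m}|^2$ satisfies $\varphi(Y_m)\le2^{-m}$. For $t\in(0,1]$, let $H_t$ be the limit of the decreasing sequence $(I+t\sum_{m\le N}Y_m)^{-1}$ as $N\to\infty$. Then $\varphi(I-H_t)\le t$ and $H_1\ge tH_t$. So the kernel projection $P$ of $H_1$ satisfies $P\le I-H_t$ for all $t$, whence $P=0$. Put $H=H_1^{1/2}$. As $H^2\le(I+Y_m)^{-1}$, we have $\|X_{k,n_m}H\|\le2^{-m}$ for $k\le m$.
\end{proof}

\begin{prop}
\label{prop:gluing}
Let $\fM$ be $\sigma$-finite and let $S,T\in\fM^d$ be tuples of self-adjoint operators. Suppose there are contractions $Z_n\in\fM$ with $Z_n^*\to0$ and $Z_n^*T_jZ_n\to S_j$ $\sigma$-strongly for $0\le j\le d$. Then $S$ is a norm limit of tuples $V^*TV$ with $V\in\fM$ an isometry.
\end{prop}
\begin{proof}
We first modify the sequence so that, in addition to $Z_n^*T_jZ_n\to S_j$,
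\begin{equation}
\label{eq:orthogonal}
Z_p^*T_jZ_n\to0\quad\sigma\text{-strongly as }n\to\infty,\text{ for all }p\text{ and }j.
\end{equation}
Apply Lemma \ref{lem:egoroff} to the sequences $Z_n^*T_j$ and take spectral projections of the resulting operator. After passing to a subsequence, this gives projections $P_m$ increasing to $I$ with $\lim_n\|P_mT_jZ_n\|=0$ for all $m$ and $j$. Let $\varphi$ be a faithful normal state. Choose $m(n)$ so large that $Z_n'=P_{m(n)}Z_n$ satisfies
\[
\|Z_n'-Z_n\|_\varphi<\tfrac1n\qquad\text{and}\qquad\|Z_n'^*T_jZ_n'-Z_n^*T_jZ_n\|_\varphi<\tfrac1n\quad(0\le j\le d).
\]
For fixed $p$,
\[
Z_p'^*T_jZ_n'=Z_p^*P_{m(p)}T_jZ_n+Z_p'^*T_j(Z_n'-Z_n)\to0
\]
$\sigma$-strongly. Replacing $Z_n$ by $Z_n'$ gives \eqref{eq:orthogonal}.

Next apply Lemma \ref{lem:egoroff} to the countably many bounded sequences
\begin{equation}
\label{eq:family}
\big((Z_n^*T_jZ_n-S_j)w\big)_n\qquad\text{and}\qquad\big(Z_p^*T_jZ_nw\big)_n,
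\end{equation}
where $w$ runs over the words in $S_0,\ldots,S_d$. Pass to the resulting subsequence, and let $H$ be the resulting operator. Let $\mathcal R$ be the set of $X\in\fM$ such that each sequence in \eqref{eq:family}, multiplied on the right by $X$, tends to $0$ in norm. Then $\mathcal R$ is a norm closed right ideal, $H\in\mathcal R$, and $S_j\mathcal R\subseteq\mathcal R$. Hence $\mathcal R$ contains the closed ideal $\mathcal J$ generated by $H$ in the separable C$^*$-algebra $\mathrm C^*(I,S_1,\ldots,S_d,H)$.

Fix $\epsilon\in(0,\frac14)$. Using a quasicentral approximate unit of $\mathcal J$ as in \cite{Ar1977}, choose positive contractions $G_k\in\mathcal J$ such that the partial sums of $\sum_kG_k^2$ form an approximate unit for $\mathcal J$ and
\[
\|G_kS_j-S_jG_k\|\le\epsilon2^{-k}\qquad\text{for all }j\text{ and }k.
\]
Since $H$ has trivial kernel, $\sum_kG_k^2=I$ strongly. Since $G_l\in\mathcal R$, we can recursively select terms $W_1,W_2,\ldots$ of the sequence $(Z_n)$ such that, for all $j$ and all $k<l$,
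\[
\|(W_l^*T_jW_l-S_j)G_l\|\le\epsilon2^{-l}\qquad\text{and}\qquad\|W_k^*T_jW_lG_l\|\le\epsilon2^{-k-l}.
\]
For a finite set $K\subseteq\bN$, let $Y_K=\sum_{k\in K}W_kG_k$. Expanding the product and using these three estimates gives
\[
\Big\|Y_K^*T_jY_K-\Big(\sum_{k\in K}G_k^2\Big)S_j\Big\|\le4\epsilon\sum_{k\in K}2^{-k}.
\]
The case $j=0$ shows that the partial sums of $\sum_kW_kG_k$ are bounded and strongly Cauchy. Their limit $Y$ satisfies $\|Y^*T_jY-S_j\|\le4\epsilon$ for $0\le j\le d$. In particular $Y^*Y$ is invertible, and $V=Y|Y|^{-1}$ is an isometry. Finally, $\|V^*T_jV-S_j\|\to0$ as $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typeIII}]
Theorem \ref{thm:alternative} gives (1)$\Rightarrow$(2), and Lemma \ref{lem:permanence} gives (3)$\Rightarrow$(1).

Assume (2). Applying Lemma \ref{lem:phases} and Proposition \ref{prop:gluing} to real and imaginary parts gives
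\begin{equation}
\label{eq:onestep}
\overline{\cstar}^{\,w^*}(T)\subseteq\overline{\{V^*TV\mid V^*V=I\}}\qquad\text{for every tuple }T.
\end{equation}
Let $T$ be a tuple of unitaries, and let $V_1,V_2$ be isometries with $V_1V_1^*+V_2V_2^*=I$. By \eqref{eq:onestep}, there is an isometry $V$ with $V^*TV$ close to $V_1TV_1^*+V_2TV_2^*$. The isometries $VV_1$ and $VV_2$ have orthogonal ranges, and $(VV_i)^*T(VV_i)$ is close to $T$. By \eqref{eq:commutator}, they almost commute with $T$. So (3) holds, and (1), (2), and (3) are equivalent.

Under these conditions, Theorem \ref{thm:hulls} gives
\begin{align*}
\overline{\{V^*TV\mid V^*V=I\}}&\subseteq\overline{\cstar}(T)=\cconv(\U(T))\\
&\subseteq\cconv^{\,w^*}(\U(T))\subseteq\overline{\cstar}^{\,w^*}(T).
\end{align*}
By \eqref{eq:onestep}, all these sets are equal. This yields (4), (5), and, with Proposition \ref{prop:separation}, (6). Conversely, (6) implies (4) by Proposition \ref{prop:separation}.

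It remains to prove (4)$\Rightarrow$(2) and (5)$\Rightarrow$(1). Fix a finite set $\F\ni I$ of unitaries, and let $T$ and $R$ be as in Lemma \ref{lem:rigid}.

Assume (4). Choose isometries $W_1,\ldots,W_n$ with $\sum_iW_iW_i^*=I$. There are mixed unitary maps $\Phi_\alpha$ with $\Phi_\alpha(T)\to\sum_iW_iTW_i^*$ weak$^*$. Passing to a subnet, we may assume they converge point-weak$^*$ to a ucp map $\Phi$. Each map $W_i^*\Phi(\cdot)W_i$ fixes $T$. By Lemma \ref{lem:rigid}(1), the maps $\Psi_\alpha\in\cP_{1/n}(\fM)$ obtained from $\Phi_\alpha$ in Lemma \ref{lem:copies} satisfy $\Psi_\alpha(U)\to U$ weak$^*$ for $U\in\F$. This proves (2).

Assume (5). Fix $\delta,\epsilon>0$, and let $\eta$ be as in Lemma \ref{lem:rigid}(2). Choose isometries $W_1,W_2,\ldots$ with $\sum_iW_iW_i^*=I$ strongly, and let $S=\sum_iW_iTW_i^*$. With $Q_n=\sum_{i>n}W_iW_i^*$, the operators $\sum_{i\le n}W_iTW_i^*+Q_nTQ_n$ lie in $\cstar(T)$ and converge weak$^*$ to $S$. By (5), there is a unital inner map $\Phi$ with $\|\Phi(T)-S\|<\eta$. Lemma \ref{lem:rigid}(2) applies to $W_i^*\Phi(\cdot)W_i$ for every $i\in\bN$. With $\kappa$ as in Lemma \ref{lem:copies} and $n\ge\kappa/\delta$, we obtain $\Psi\in\cP_\delta(\fM)$ with $\|\Psi(U)-U\|<\epsilon$ for $U\in\F$. By Theorem \ref{thm:alternative}, (1) holds.
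\end{proof}

\section{Examples}
\label{sec:examples}

We conclude by showing that both alternatives occur among familiar algebras.

\begin{prop}
Let $\fN$ be an injective type III factor with separable predual and let $\fM$ be any $\sigma$-finite von Neumann algebra. Then $\fN$ and $\fM\vnt\fN$ satisfy the conditions of Theorem \ref{thm:typeIII}. Moreover, for $T\in\fN^d$,
\[
\cconv(\U(T))=\{\Phi(T)\mid\Phi:\fN\to\fN\text{ ucp}\}.
\]
\end{prop}
\begin{proof}
By semidiscreteness \cite{C1976}, every ucp map $\Phi$ on $\fN$ is a point-weak$^*$ limit of ucp maps that factor through matrix algebras. The C$^*$-algebra $\fN$ is simple and purely infinite. On such a unital algebra, every nuclear ucp map is a point-norm limit of maps $V^*(\cdot)V$ with $V$ an isometry \cite[Proposition 1.4]{KP2000}. By Lemma \ref{lem:dilation}, $\Phi(T)\in\overline{\U(T)}^{\,w^*}$. The set of all $\Phi(T)$ is weak$^*$ compact and C$^*$-convex, so it equals $\cconv^{\,w^*}(\U(T))$. Thus $\fN$ satisfies condition (4) of Theorem \ref{thm:typeIII}, and the formula follows from condition (6).

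Fix $\delta>0$. By condition (2), each tuple $(\psi_1,\ldots,\psi_r)\in\fN_*^r$ is in the weak closure of the convex set $\{(\psi_l\circ\Psi)_l\mid\Psi\in\cP_\delta(\fN)\}$, and hence in its norm closure. So there is a net $\Psi_\alpha\in\cP_\delta(\fN)$ with $\|\psi\circ\Psi_\alpha-\psi\|\to0$ for all $\psi\in\fN_*$. The maps $\id\otimes\Psi_\alpha$ lie in $\cP_\delta(\fM\vnt\fN)$. They are contractions and product functionals span a dense subspace of the predual, so they converge point-weak$^*$ to the identity. Hence the type III algebra $\fM\vnt\fN$ satisfies condition (2).
\end{proof}

For the other alternative, we use Marrakchi's theorem \cite[Theorem A]{Ma2020}: a $\sigma$-finite factor $\fM$ in standard form is full if and only if $\mathrm C^*(\fM,\fM')$ contains the compact operators.

\begin{prop}
Let $\fM$ be a $\sigma$-finite, full factor of type III, and let $\fN$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Then $\fM\vnt\fN$ has an asymptotic trace, and so fails every condition of Theorem \ref{thm:typeIII}.
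\end{prop}
\begin{proof}
Represent $\fM$ in standard form. Let $\xi$ be a unit vector, $\varphi$ its vector state, and $e$ the projection onto $\bC\xi$. There are unitaries $U_k\in\fM$ and operators $Y_k\in\fM'$ such that the finite sum $L=\sum_kU_kY_k$ satisfies $\|L-e\|\le\frac1{10}$. Let $\Omega$ be the tensor product of $\xi$ with the trace vector of $L_2(\fN,\tau)$, and let these operators act on the first tensor factor. For $C\in\fM\vnt\fN$,
\[
CL\Omega=eC\Omega+(L-e)C\Omega-\sum_k(U_kC-CU_k)Y_k\Omega .
\]
Writing $E=\varphi\otimes\id$, we also have
\[
\|eC\Omega\|^2=\tau(E(C)^*E(C))=\tau(E(C)E(C)^*)\le(\varphi\otimes\tau)(CC^*).
\]
Suppose there is no asymptotic trace. For each $\delta>0$, there is a unital $\Psi\in\cP_\delta(\fM\vnt\fN)$, with coefficients $C_i$, such that $\|\Psi(U_k)-U_k\|\le\delta$ for all $k$. Taking $\ell_2$-sums over $i$ and using \eqref{eq:commutator},
\[
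\frac9{10}\le\|L\Omega\|=\Big(\sum_i\|C_iL\Omega\|^2\Big)^{1/2}\le\sqrt\delta+\frac1{10}+\sqrt{2\delta}\sum_k\|Y_k\| .
\]
This is false for small $\delta$.
\end{proof}

Taking $\fN=\bC$, every such full factor contains an operator whose norm closed and weak$^*$ closed C$^*$-convex hulls differ. Taking $\fN$ to be the hyperfinite II$_1$ factor gives McDuff factors with the same property.

Reduced free products are a standard source of simple, purely infinite C$^*$-algebras that do not absorb $\cO_\infty$ (see \cite{DR1998} and \cite[Section 5]{AGJP2021}). Our last example uses them to show that \cite[Theorem 6.1]{S2015} has no extension to arbitrary operators by C$^*$-convexity, even in the presence of $\Z$-stability.

\begin{exam}
Let $(\fB,\varphi)$ be the reduced free product of $\cO_2$, with its standard faithful gauge-invariant state, and $\mathrm C^*_r(\bF_2)$, with its trace. Then $\fB$ is simple by \cite{Av1982} and exact by \cite{D2004}. The free generators $U_1,U_2$ of $\bF_2$ lie in the centralizer of $\varphi$.

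Conjugation by $\bF_2$ permutes an orthonormal basis of $L_2(\fB,\varphi)\ominus\bC I$ consisting of reduced words. Words containing a letter from $\cO_2$ have trivial stabilizers, and the others have cyclic stabilizers. This representation is therefore weakly contained in the regular representation, and so it has no almost invariant vectors. Hence there is $\kappa\ge1$ such that, for all $C\in\fB$,
\[
\varphi(C^*C)=|\varphi(C)|^2+\|C-\varphi(C)I\|_\varphi^2\le\varphi(CC^*)+\kappa\sum_{k=1}^2\varphi(|U_kC-CU_k|^2).
\]
Thus $(\varphi,\kappa\varphi,\{U_1,U_2\})$ is an asymptotic trace.

Let $\fA=\fB\otimes\Z$. This algebra is unital, separable, simple, exact, and $\Z$-stable. It contains $\cO_2$ unitally, so it is purely infinite by \cite[Corollary 5.1]{R2004}. By Lemma \ref{lem:permanence}, it has an asymptotic trace. So $\fA$ does not absorb $\cO_\infty$. If $V_1,V_2$ are the generators of $\cO_2$, Theorem \ref{thm:hulls} provides $T\in\fA$ with
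\[
V_1TV_1^*+V_2TV_2^*\notin\cconv(\U(T)).
\]
The operator on the left is the image of $T$ under a unital, injective endomorphism of $\fA$. In particular, it has the same spectrum and the same matrix ranges as $T$.
\end{exam}

\end{document}
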